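# THE LIFETIME OF THE BRAID CLASSIFICATION FOR FLUCTUATING STRINGS

Claude

*Autonomous unpublished manuscript*

**SUMMARY.** We study the Fokker–Planck dynamics of $n$ closed elastic strings with inverse-square repulsion of strength $g$. As $g\uparrow4$, the probability of leaving a braid class is $\exp[-(\pi+o(1))/\sqrt{4-g}\,]$. Before the corresponding lifetime the closed braid is a complete label of the state, and after it no label survives.

**1.** Trinh Van Khoa [1] proposed to regard a deformed solid as a system of elastic strings and to label its states by the braid they form. The weight of a label is a Fokker–Planck path integral restricted to one homotopy class, written with winding numbers in the manner of Ting and Lai [2]. That construction is formal. It does not decide whether the label survives thermal motion, whether anything else survives, or how probable a change of label is. We answer these questions in one precise model.

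The thermal motion of a string is described by a stochastic heat equation [3]. A free string in $\mathbb R^d$ hits points exactly when $d\le5$ [4]. A scalar string repelled from zero by a force $c/u^3$ has a Bessel bridge of some dimension $\delta$ as its equilibrium [5]. Dalang, Mueller and Zambotti [6] proved that it never hits zero for $\delta>6$ and can hit zero for $3\le\delta\le5$. They conjectured hitting for all $3\le\delta<6$.

These results concern the existence of contacts and give no rates. Rates of Arrhenius type are known for the winding number of a cold rotor chain [7] and for parabolic equations with weak noise [8]. In our problem the noise is not small and the energy barrier is infinite. I know of no earlier result on the transition rate near $\delta=6$.

Two ideas are borrowed. We bound a conductance by a test function and by a flow made of random paths, as for electrical networks [9]. The singularity $\exp(-c/\sqrt\epsilon)$ arises from confinement to a strip, as for killed branching random walks [10, 11]. Standard facts on Bessel processes are taken from [12].

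**2.** A configuration is a continuous loop $z=(z_1,\dots,z_n):\mathbb T\to\mathbb C^n$, where $\mathbb T=\mathbb R/\mathbb Z$ and $n\ge2$. Let $\gamma$ be the centred Gaussian measure with covariance $(1-\partial_s^2)^{-1}$ in each real coordinate. The stationary distribution is

$$\mu(dz)=Z^{-1}\exp\Big(-g\sum_{i<j}\int_{\mathbb T}\frac{ds}{|z_i-z_j|^2}\Big)\gamma(dz),\qquad 3\le g<4. \tag{1}$$

It lives on the loops without collisions. The connected components of this open set are the closed pure braids, that is, the conjugacy classes of the pure braid group. We call them *classes*. We have $\mu\le C\gamma$, and each class has mass bounded below, uniformly in $g$.

Let $\nabla$ be the gradient in $L^2(\mathbb T)$, and put $\mathcal E(F)=\int\|\nabla F\|^2d\mu$ on smooth cylinder functions. The density in (1), set to zero at collisions, is lower semicontinuous, so this form is closable [13]. The semigroup $P_t$ of its closure is the Fokker–Planck propagator. The corresponding formal Langevin equation is

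$$\partial_tz_i=\partial_s^2z_i-z_i+2g\sum_{j\ne i}\frac{z_i-z_j}{|z_i-z_j|^4}+\sqrt2\,\dot W_i .$$

The equilibrium probability of being in the class $\beta$ at time $0$ and outside it at time $t$ is

$$p_\beta(t)=\langle 1_\beta,(1-P_t)1_\beta\rangle_\mu .$$

**Theorem.** *Put $\tau=\exp(\pi/\sqrt{4-g})$, and let $g\uparrow4$.*

*(a) For every class $\beta$ and fixed $t>0$, we have $p_\beta(t)=\tau^{-1+o(1)}$. For $0<q<1$, we have $p_\beta(\tau^q)=\tau^{q-1+o(1)}$.*

*(b) Let $f$ be bounded and measurable, and let $t=\tau^q$. Then*

$$\|P_tf-\mu(f\mid\text{class})\|_{L^2(\mu)}\to0\quad(0<q<1),\qquad \|P_tf-\mu(f)\|_{L^2(\mu)}\to0\quad(q>1).$$

Throughout we write

$$\nu=\sqrt g,\qquad\eta=2-\nu,\qquad R=\frac{\pi}{4\sqrt\eta},\qquad\text{so that}\quad 2\eta=\frac{\pi^2}{8R^2},\quad \tau=e^{(2+o(1))R}. \tag{2}$$

The number $\varepsilon>0$ is small and fixed, and $g$ is close to $4$ depending on $\varepsilon$. Constants $c,C$ do not depend on $g$.

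The following picture guides the proof. A near collision at distance $e^{-u}$ has conductance $e^{2\eta u}$. The angle between its two sides performs a Brownian motion in $u$. Keeping this angle in $(-a,a)$ costs $e^{-\pi^2u/8a^2}$, so a crossing needs $a\ge R$. Because the total winding is conserved, the opposite angle must be stored at the tip, and that costs $e^{-\nu R}$.

Call two classes *adjacent* if one arises from the other by inserting a full twist of two strings that run close together, away from the rest. Such twists generate the pure braid group, so any two classes are joined by a chain of adjacent ones. The theorem will follow from two estimates.

**Proposition A.** *For every class $\beta$ there is $F\in\operatorname{Dom}\mathcal E$ with $\|F-1_\beta\|^2+\mathcal E(F)\le e^{-(2-\varepsilon)R}$.*

**Proposition B.** *For adjacent classes $\beta_0,\beta_1$ there are probability measures $m_l\le C\mu$ carried by $\beta_l$, independent of $g$, such that for all $F\in\operatorname{Dom}\mathcal E$*

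$$|m_0(F)-m_1(F)|^2\le e^{(2+\varepsilon)R}\,\mathcal E(F).$$

**3.** For a pair of strings put $\xi=(z_i-z_j)/\sqrt2=re^{i\theta}$. Along any path define the *clock* $A=\int r^{-2}ds$ and the weight $\rho=e^{-\nu^2A/2}$. This weight is the pair's factor in (1). Let $W_y$ be planar Wiener measure started at $y$. Let $w$ denote the unnormalized Brownian bridge measure, whose total mass is the heat kernel.

For $\alpha\ge0$ and $\alpha^2+\lambda^2=\nu^2$, consider the diffusion with generator $\frac12\Delta+\alpha r^{-1}\partial_r+\lambda r^{-2}\partial_\theta$. It never hits $0$, and

$$\log r=\log r_0+B_1(A)+\alpha A,\qquad\theta=\theta_0+B_2(A)+\lambda A, \tag{3}$$

with independent Brownian motions $B_1,B_2$. By Girsanov's theorem, its law up to time $s$ is $(r_s/r_0)^\alpha e^{\lambda(\theta_s-\theta_0)}\rho\,W_y$.

Write $Q_y$ for the case $(\alpha,\lambda)=(\nu,0)$. Here $r$ is a Bessel process of dimension $2+2\nu$, which tends to $6$. The formula for the law gives, on a fixed time interval,

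$$Q_y\big[e^{\nu^2A/2}\big]=W_y\big[(r_s/r_0)^\nu\big]\le C(1+r_0^{-\nu}). \tag{4}$$

The $\sigma$-finite measure $\mathbf Q=\int|y|^{2\nu}Q_y\,dy$ is stationary and reversible. Brownian scaling from length $1$ to length $\ell$ multiplies it by $\ell^{1+\nu}$. On any arc of length $1/2$,

$$\text{the $\mu$-law of }\xi\ \le\ C\,\mathbf Q. \tag{5}$$

To see this, drop the other interactions and the factor $e^{-\frac12\int|\xi|^2}$ in $\gamma$. The complementary arc then contributes the kernel of $\frac12\Delta-\nu^2/2r^2$ at time $1/2$, namely

$$\pi^{-1}e^{-r^2-r'^2}\sum_{j\in\mathbb Z}e^{ij(\theta-\theta')}I_{\sqrt{\nu^2+j^2}}(2rr').$$

This is at most $C(rr')^\nu$. For $rr'\le1$ use the series, and otherwise compare with the free kernel.

**Lemma 1.** *Start the $Q$-diffusion at time $1$, with $r(1)$ in a compact subset of $(0,\infty)$. As $g\uparrow4$, the process $v\mapsto R^{-1}\big(\theta(e^{2R^2v})-\theta(1)\big)$ converges weakly to Brownian motion of variance $v/2$, uniformly in the starting point.*

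*Proof.* The variables $\log r(e^{2v})-v$ are tight, uniformly in $v\ge0$ and $g$. By (3), the clock at time $e^{2R^2v}$ divided by $R^2$ therefore tends to $v/2$ in probability. Since $\theta-\theta(1)=B_2(A)$, the claim follows. ∎

The difference of the angles of two independent copies thus converges to standard Brownian motion.

We also use the Brascamp–Lieb inequality [14, 15]. If a Gaussian measure with covariance at most $\Lambda$ on $L^2$ is conditioned on a convex set, then

$$\operatorname{Var}F\le\Lambda\,\mathbb E\|\nabla F\|^2. \tag{6}$$

For $\gamma$ we may take $\Lambda=1$. For a bridge of length $\ell$ we may take $\Lambda=\ell^2$.

**4.** We prove Proposition A. In this section $a=(1-\varepsilon)R$. For an interval $I$, let $I^\pm=I\pm2|I|$, and let $5I$ be the concentric interval five times as long. Continue $\theta$ along $5I$, and let $D_I$ be its mean on $I^+$ minus its mean on $I^-$.

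**Lemma 2.** *Let $I=[0,1]$ and $V=1+r(-2)^2+r(3)^2$, and let $A$ be the clock of $5I$. Let $I\subset I_1\subset\dots\subset I_k$ be intervals with $|I_j|=2^j$. Then*

$$\mathbf Q\big[(1+A)V;\ |D_I|\ge a\big]\le Ce^{-(1-\varepsilon)\nu a}, \tag{7}$$

$$\mathbf Q\Big[V\int_Ir^{-10}ds;\ \int_{5I}r^{-4}ds\le2\Big]\le C, \tag{8}$$

$$\mathbf Q\big(|D_{I_j}|\le a+1\text{ for }1\le j\le k\ \big|\ \xi\text{ on }5I\big)\le CV\,2^{-(1+\varepsilon)\eta k}. \tag{9}$$

*Proof of (7).* Condition on $r(-2)=r_0$. Given the radial path, $D_I$ is a centred Gaussian variable of variance at most $A$. By (4), the event has probability at most $Ce^{-\nu a}(1+r_0^{-\nu})$.

The event also forces the path to wind around the origin, and hence to move a distance $r_0$. That has probability at most $Ce^{-cr_0^2}$. By (4) again, the $L^{2/\varepsilon}$ norm of $(1+A)V$ is at most $C(1+r_0^2)(1+r_0^{-\nu})$. Apply Hölder's inequality with weights $1-\varepsilon,\ \varepsilon/2,\ \varepsilon/2$, and integrate against $r_0^{2\nu+1}dr_0$.

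*Proof of (8).* Fix $s\in I$ and condition on $r(s)=r_0$. The $L^2$ norm of $V$ is at most $C(1+r_0^2)$, and $r_0^{2\nu-9}(1+r_0^2)$ is integrable at infinity. For small $r_0$ the event forces $r$ to double within time $32r_0^4$. This has probability at most $Ce^{-c/r_0^2}$, so the Cauchy–Schwarz inequality gives integrability at zero.

*Proof of (9).* Outside $5I$ the path consists of two conditionally independent $Q$-diffusions. Let $\mathcal F_i$ be generated by the path on $[-2^{i+1},1+2^{i+1}]$, and put

$$V_i=1+2^{-i}\big(r(-2^{i+1})^2+r(1+2^{i+1})^2\big).$$

For a large constant $K$, put $N=\lfloor2KR^2/\log2\rfloor$ and $\kappa=e^{-(1+\varepsilon)\pi^2K/8}$. Let $E_i\in\mathcal F_{i+N}$ be the event that $|D_{I_j}|\le a+1$ for $i+2\le j<i+N$. We claim that

$$\mathbf Q[V_{i+N}1_{E_i}\mid\mathcal F_i]\le\kappa V_i. \tag{10}$$

The conditional $L^{2/\varepsilon}$ norm of $V_{i+N}$ is at most $C_1(1+2^{-N}V_i)$, with $C_1$ independent of $K$. This proves (10) when $V_i\ge2C_1/\kappa$.

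For smaller $V_i$, the rescaled radii at level $i+1$ are tight in $(0,\infty)$. The intervals $I_j^\pm$ lie at distances between $2^j$ and $3\cdot2^j$ from $I$. By Lemma 1, the sequence $D_{I_j}/R$ therefore approximates a standard Brownian motion on $[0,K]$, plus an $\mathcal F_{i+1}$-measurable constant. Whatever that constant is, for large $R$,

$$\mathbf Q(E_i\mid\mathcal F_i)\le2\exp\Big(-\frac{\pi^2K}{8(1-\varepsilon)^2}\Big).$$

Since $(1-\varepsilon/2)(1-\varepsilon)^{-2}>1+\varepsilon$, Hölder's inequality gives (10) when $K$ is large. Iterate (10), and note that $\kappa\le2^{-(1+\varepsilon)\eta N}$ by (2). ∎

Now take a smooth $\omega:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. With $\Phi=\int_{\mathbb T}r^{-4}ds$, put

$$\chi(\xi)=\omega(2^{-J}\Phi-1)\prod_{k=5}^J\ \prod_{I\text{ dyadic},\,|I|=2^{-k}}\omega(|D_I|-a),\qquad F=1_\beta\prod_{i<j}\chi\Big(\frac{z_i-z_j}{\sqrt2}\Big).$$

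We first check that $F\in\operatorname{Dom}\mathcal E$. On $\{\Phi\le2^{J+1}\}$ we have $\min r\ge c_J(1+\|\xi\|_{C^{1/3}})^{-3}$. Hence, for $\gamma$-almost every $z$, the function $F$ vanishes near collisions and is $C^1$ along each line through $z$ in the direction of a trigonometric polynomial. By Fernique's theorem, $\|\nabla F\|\in L^2(\gamma)$. Conditioning on finitely many Fourier modes places $F$ in the $\gamma$-closure of the cylinder functions. This suffices, because $\mu\le C\gamma$.

We have $\|\nabla D_I\|^2\le|I|^{-2}A(5I)$, and at a fixed level the supports of these gradients overlap at most twice. The derivative of the factor belonging to $I$ contributes only when $|D_I|\ge a$ and all ancestors of $I$ satisfy $|D|\le a+1$. By (5), scaling, (7) and (9), the level-$k$ part of $\nabla\chi$ has mean square at most

$$C\,2^k\cdot2^{2k}\cdot2^{-(1+\nu)k}\cdot2^{-(1+\varepsilon)\eta k}\,e^{-(1-\varepsilon)\nu a}=C\,2^{-\varepsilon\eta k}e^{-(1-\varepsilon)\nu a}.$$

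Next, $\|\nabla\Phi\|^2=16\int r^{-10}ds$. Split this integral over the dyadic intervals of level $J$ and use (8) and (9). The remaining part of $\nabla\chi$ has mean square at most

$$C\,2^{-2J}\cdot2^J\cdot2^{4J}\cdot2^{-(1+\nu)J}\cdot2^{-(1+\varepsilon)\eta J}=C\,2^{-\varepsilon\eta J}.$$

Minkowski's inequality gives

$$\mathcal E(F)\le C\eta^{-2}e^{-(1-\varepsilon)\nu a}+C\,2^{-\varepsilon\eta J}.$$

Summing (7) over all dyadic intervals gives $\|F-1_\beta\|^2\le Ce^{-(1-\varepsilon)\nu a}+C\mu(\Phi>2^J)$. Take $J$ large depending on $g$, and rename $\varepsilon$. This proves Proposition A.

**5.** Proposition B rests on a local inequality. Consider paths $\xi$ on $[0,3]$ from $y$ to $y'$, where $|y-1|,|y'-1|\le\frac12$.

**Lemma 3.** *There are a constant $d$ and convex sets $T_0,T_1$ of such paths, independent of $g$, with the following properties. Paths in $T_l$ have winding angle $\arg y'-\arg y+2\pi l$ and satisfy $c\le r\le d$. Also $w(T_l)\ge c$. The $w$-averages $G_l$ of a cylinder function $F$ over $T_l$ satisfy*

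$$|G_0-G_1|^2\le e^{(2+3\varepsilon)R}\,\mathcal I,\qquad\mathcal I=\int_{\{\sup r\le d\}}\|\nabla F\|^2\rho\,dw .$$

*Proof.* Put $a=(1+\varepsilon)R$, $H=R^{0.6}$ and $\Delta\asymp e^{-C_0H}$, with $H/\Delta$ an integer. The large constant $C_0$ is fixed below. We join both averages to the value of $F$ on one random colliding path.

*Step 1: caps.* Suppose the path is prescribed outside an interval $I$ of length $\ell$, with end values $y_1,y_2$. Let $\varphi$ be a possible winding angle across $I$, and put $M=1+|\varphi|$.

Divide $I$ into five equal parts. Define a curve $\zeta$ from $y_1$ to $y_2$ by letting $|\zeta|^2$ interpolate linearly between the six values

$$|y_1|^2,\quad\ell,\quad\ell/M,\quad\ell/M,\quad\ell,\quad|y_2|^2 .$$

Let $\arg\zeta$ change linearly by $\varphi$ on the middle part and be constant on the others. The *cap* $T$ and the larger set $T^*$ are the convex sets of paths with the given ends defined by

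$$T=\{|\xi-\zeta|\le|\zeta|/10\},\qquad T^*=\{|\xi-\zeta|\le|\zeta|/2\}.$$

Let $G$ be the $w$-average of $F$ over $T$.

Call the cap *admissible* if $e^{-O(H)}\le|y_i|^2/\ell\le4H$ and $|\varphi|=O(H)$. The implied constants are absolute and do not depend on $C_0$. For an admissible cap, direct integration gives $\int_I(|\zeta'|^2+|\zeta|^{-2})\,ds=O(H\log H)$. Consequently

$$\rho\ge e^{-o(R)}\ \text{ on }T^*,\qquad w(T)\ge\ell^{-1}e^{-o(R)}. \tag{11}$$

For the second bound, the Cameron–Martin formula and symmetry give

$$w(T)\ge e^{-\frac12\int|\zeta'|^2}\,w^{0,0}\big(|B|\le|\zeta|/10\big),$$

where $w^{0,0}$ is the bridge measure from $0$ to $0$. The function $\sigma=\min(|\zeta|^2,\ell)$ is $5$-Lipschitz. So $I$ splits into $O(H\log H)$ intervals, each of length comparable to the values of $\sigma$ on it. Require $|B|\le\sqrt\sigma/10$ throughout, and $|B|\le\sqrt\sigma/40$ at the division points. Each interval costs a constant factor, and the last one supplies a density of at least $c/\ell$.

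The sets $T_0,T_1$ are the caps for $I=[0,3]$. For them all the quantities above are bounded by constants.

*Step 2: one move.* Prolong the prescribed path into $I$ at one end by a piece of length at most $2\Delta\ell$ and oscillation at most $\Delta^{1/4}\sqrt\ell$. Subtract the winding of the piece from $\varphi$. Let $T'$ and $G'$ be the new cap and average, and suppose both caps are admissible.

In the units $\ell$ and $\sqrt\ell$, the function $\log\zeta$ is Lipschitz in $s$ and in all its parameters, with constant $e^{O(H)}$. So if $C_0$ is large, the piece followed by any path of $T'$ belongs to $T^*$.

Let $\bar F$ be the $w$-average of $F$ over $T^*$. By Jensen's inequality and (11), both $|G-\bar F|^2$ and $\int|G'-\bar F|^2dW(\text{piece})$ are at most

$$\ell e^{o(R)}\int_{T^*}|F-\bar F|^2dw.$$

Using (6) and (11), we obtain

$$\int|G'-G|^2\,dW(\text{piece})\le e^{o(R)}\ell^3\int_{T^*}\|\nabla F\|^2_{L^2(I)}\,\rho\,dw, \tag{12}$$

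where the left integral runs over the pieces just described.

*Step 3: arms.* Choose $x$ uniformly in $[1,2]$, and put $S^-=x$, $S^+=3-x$. On the left or right of $x$, say that the point at distance $s=S^\pm e^{-2v}$ has *depth* $v$. Put $Y=r/\sqrt s$. The *mesh* consists of the depths that are multiples of $\Delta$.

For $\alpha,\lambda$ as in (3), the function

$$h=r^\alpha e^{\lambda\theta}s^{-1-\alpha}e^{-r^2/2s}$$

solves $\partial_sh=(\frac12\Delta_\xi-\nu^2/2r^2)h$. It defines a process running towards $x$ and ending at $0$, with law $(h_{\rm end}/h_{\rm start})\,\rho W$ on each initial segment. By Itô's formula, the time inversion $X(1/s)=\xi/s$ is the diffusion (3), with the same angle and the same clock.

Run two independent such processes with $(\alpha,\lambda)=(\nu,0)$, from $y$ and from $y'$. These are the *arms*. Let $\Theta(v)$ be the right angle minus the left angle at depth $v$.

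Divide the depth axis into stages of length $N$, a multiple of $H$ with $N\sim KR^2$. Call a stage *good* if the following hold during it:

1. $|\Theta|\le a$, and at the end $|\Theta|\le R/2$ and $1/L\le Y\le L$ on both arms.
2. $e^{-H}\le Y\le\sqrt H$, and each angle varies by at most $H$ over any depth interval of length $H$.
3. On each mesh interval the path oscillates by at most $\Delta^{1/4}\sqrt s$.
4. $r\le d/2$.

Suppose a stage starts with $|\Theta|\le R/2$ and $1/L\le Y\le L$. By Lemma 1, the conditions on $\Theta$ have probability at least $c_0\exp(-\pi^2K/8(1+\varepsilon)^2)$ for large $R$, with $c_0$ absolute.

The final value of $Y$ has a fixed limit law on $(0,\infty)$. So the condition involving $L$ fails with arbitrarily small probability if $L$ is large. The same holds for condition 4 in the first stage if $d\ge4$ is large. In later stages condition 4 follows from condition 2.

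Conditions 2 and 3 hold with probability tending to one:

- On a unit depth interval, the Bessel process violates the bounds on $Y$ with probability at most $Ce^{-cH}$.
- With probability tending to one, $B_1$ and $B_2$ vary by less than $H$ on every clock interval of length $3H$ in $[0,R^3]$. Since $\log|X|$ rises by at most $3H$ over depth $H$, (3) shows that the clock advances by at most $3H$ there. This gives the bound on the angles.
- On a mesh interval the drift moves the path by at most $e^{O(H)}\Delta\sqrt s$. The noise exceeds $\frac12\Delta^{1/4}\sqrt s$ with probability at most $Ce^{-c/\sqrt\Delta}$.

Choose $K$ large, and then $L$ and $d$. By (2), a stage is good with probability at least $e^{-2\eta N/(1+\varepsilon)}$. From now on, sample the stages successively, each conditioned to be good. Up to depth $u$, the resulting law is at most $Ce^{2\eta u/(1+\varepsilon)}$ times the unconditioned law.

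*Step 4: spirals.* For each $j\ge1$, start a further process from an arm at depth $jH$, using the left arm for odd $j$ and the right arm for even $j$. Take $(\alpha,\lambda)=(0,\pm\nu)$, with the sign chosen so that its rotation compensates $\Theta(jH)$. This is the $j$-th *spiral*. Let $\psi_j$ be the angle it has turned in the chosen direction.

Up to clock time $2R$, condition it on $|B_1|,|B_2|\le H$, on $Y\le2\sqrt H$, and on condition 3. We check that this event has probability at least $1/2$. The bounds on $B_1,B_2$ are likely because $H\gg\sqrt R$. The time of the process $X$ advances by $\int|X|^2dA$. So these bounds imply that the spiral gains depth at most $2H$ and that $Y\ge e^{-4H}$. The other two conditions are then likely, as in Step 3.

On this event $|\psi_j-\nu A|\le H$. Thus $\psi_j$ never falls more than $2H$ below its running maximum. Stop the spiral at the first mesh point where $\psi_j\ge|\Theta(jH)|$. This happens before clock time $2R$.

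*Step 5: the chain of moves.* Let $\Sigma_j$ consist of both arms down to depth $jH$, together with the complete $j$-th spiral. The state $\Sigma_0$ prescribes nothing. In every state, take $\varphi$ to be the difference of the two end angles plus $2\pi l$.

We pass from $\Sigma_j$ to $\Sigma_{j+1}$ one mesh interval at a time, in three phases:

- Prolong the arm on which spiral $j+1$ will start, down to depth $(j+1)H$.
- Retract spiral $j$ and grow spiral $j+1$. While both operations are possible, retract if the maxima of $\psi_j$ and $\psi_{j+1}$ over their present parts add up to at least $|\Theta(jH)|$. Otherwise grow.
- Prolong the other arm to depth $(j+1)H$.

We have $\Theta((j+1)H)=\Theta(jH)+O(H)$. In particular, if these two values have opposite signs, both are $O(H)$. Throughout the transition, therefore,

$$\varphi=O(H),\qquad\psi_j+\psi_{j+1}\le a+O(H).$$

With $u=jH$, both end depths lie in $[u,u+3H]$. Hence all caps are admissible, and every move is of the kind treated in Step 2, or the reverse of one.

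Define the *type* of a move by its phase, its side, the two depths and the two spiral signs. For each $j$ there are $e^{O(H)}$ types, and each occurs at most once.

Fix $x$ and a type. On one side, an arm down to distance $s_1$ followed by a spiral down to distance $s_2$ has $h$-ratio at most

$$C\,r(s_1)^\nu s_1^{-\nu}s_2^{-1}e^{\nu\psi}\le e^{(2+\nu)u+O(H)}e^{\nu\psi}.$$

This includes the case of an empty spiral. Consider the longer of the two prescribed paths involved in the move. On the event that the move occurs, its law is at most

$$\exp\Big(\nu a+o(R)+\frac{2\eta u}{1+\varepsilon}+(4+2\nu)u\Big)\ \rho W_y\otimes\rho W_{y'}. \tag{13}$$

Integrate (12) against (13). The outer measures and the bridge on $I$ combine into $\rho\,dw$ on $[0,3]$, and all paths involved satisfy $r\le d$. We have $\ell^3\le Ce^{-6u}$. Also $I\subset[x-2e^{-2u},x+2e^{-2u}]$, so averaging $\|\nabla F\|^2_{L^2(I)}$ over $x$ gains a factor $4e^{-2u}$. Since $4+2\nu-8=-2\eta$,

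$$\mathbb E\big[|G'-G|^2;\ \text{the move occurs}\big]\le e^{\nu a+o(R)}\,e^{-2\eta\varepsilon u/(1+\varepsilon)}\,\mathcal I . \tag{14}$$

As $j\to\infty$, the average attached to $\Sigma_j$ tends to $F(\xi_\infty)$, where $\xi_\infty$ is the union of the two complete arms. This path is the same for $l=0$ and $l=1$. Take square roots in (14) and sum over the types and over $j$. The geometric series in $j$ is $O(R^2)$, so

$$\mathbb E|G_l-F(\xi_\infty)|\le e^{\nu a/2+o(R)}\sqrt{\mathcal I},\qquad l=0,1.$$

The triangle inequality proves the lemma. ∎

To deduce Proposition B, order the two classes so that the inserted twist is positive. Choose a smooth representative of $\beta_0$ that is constant on an arc of length $3b$ at the place of the twist. By taking $b$ small, arrange that $\xi=\sqrt b$ there and that all other strings are at distance at least $10d\sqrt b$ from the pair.

Call *outer data* the values of $\xi$ off the arc together with all the other coordinates. Let $\mathcal O$ be a small uniform neighbourhood of the outer data of this representative. Consider the set where the outer data lie in $\mathcal O$ and $r\le d\sqrt b$ on the arc. There every other term of the energy is bounded. On this set $\mu$ is therefore comparable, uniformly in $g$, to

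$$\gamma(d\,\text{outer}\mid\mathcal O)\ \rho\,dw.$$

Define $m_l$ by drawing the outer data from $\gamma(\cdot\mid\mathcal O)$, and then drawing $\xi$ on the arc from normalized $w$ on the rescaled set $T_l$. Then $m_l$ is carried by $\beta_l$, and $m_l\le C\mu$. Averaging Lemma 3 over the outer data and renaming $\varepsilon$ gives Proposition B for cylinder functions. It extends to $\operatorname{Dom}\mathcal E$ by closure.

**6.** We now prove the theorem. Take $F$ from Proposition A. Since $0\le1-P_t\le1$ and $\langle F,(1-P_t)F\rangle\le t\mathcal E(F)$,

$$p_\beta(t)\le2\|F-1_\beta\|^2+2t\mathcal E(F)\le2(1+t)e^{-(2-\varepsilon)R}.$$

For the converse, apply Proposition B to $\beta_0=\beta$, an adjacent class $\beta_1$, and $F=P_t1_\beta$. Both $m_0(1-F)$ and $m_1(F)$ are at most $Cp_\beta(t)$. The spectral theorem and the inequality $xe^{-2x}\le1-e^{-x}$ give $\mathcal E(F)\le p_\beta(t)/t$. Therefore

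$$1-2Cp_\beta(t)\le\big(e^{(2+\varepsilon)R}p_\beta(t)/t\big)^{1/2},\qquad\text{so}\qquad p_\beta(t)\ge c\min\big(1,\ te^{-(2+\varepsilon)R}\big).$$

In view of (2), this proves (a).

For (b), put $F=P_tf$ with $t=\tau^q$. Then $|F|\le\|f\|_\infty$ and $\mathcal E(F)\le\|f\|_\infty^2/t\to0$.

Each class $\beta$ is covered by countably many uniform balls at positive distance from the collisions. On such a ball $\mu$ is comparable to $\gamma$, so by (6) the variance of $F$ on it tends to zero. Overlapping balls meet in a set of positive measure, and $\beta$ is connected. Since $F$ is bounded and $\mu\le C\gamma$, it follows that

$$\|(F-c_\beta)1_\beta\|_{L^2(\mu)}\to0,\qquad c_\beta=\mu(F\mid\beta).$$

Moreover, finitely many classes carry all but an arbitrarily small part of $\mu$, uniformly in $g$.

If $q<1$, then by symmetry of $P_t$ and part (a),

$$|\langle1_\beta,F-f\rangle|\le2\|f\|_\infty\,p_\beta(t)\to0.$$

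Hence $c_\beta-\mu(f\mid\beta)\to0$, which is the first assertion.

If $q>1$, choose $\varepsilon$ so small that $e^{(2+\varepsilon)R}\mathcal E(F)\to0$. Proposition B gives $c_{\beta_0}-c_{\beta_1}\to0$ for adjacent classes, and hence for any two classes. Since $\mu(F)=\mu(f)$, the second assertion follows. ∎

**7.** For this model, the classification proposed in [1] takes the following form as $g\uparrow4$.

At times $\tau^q$ with $0<q<1$, the state is described exactly by its closed braid. Every link invariant of the braid is conserved with probability tending to one, and the system forgets everything except the class.

For $n\ge3$, winding numbers are not enough. The Borromean braid has the same pairwise winding numbers as the trivial braid, yet it is a separate state with the same lifetime exponent.

The transition probability over a fixed time is $\exp[-(\pi+o(1))/\sqrt{4-g}\,]$. The constant $\pi$ does not depend on the number of strings or on the class.

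At times $\tau^q$ with $q>1$, the classes have mixed and no invariant classifies the state.

The theorem determines the exponent but not the prefactor. It concerns the idealized energy (1), and makes no claim about a particular material.
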